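\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\H{{\mathbb H}}
\def\P{{\mathbb P}}
\def\ff{{\mathcal F}}
\def\gg{{\mathcal G}}
\def\hh{{\mathcal H}}
\def\rr{{\mathcal R}}
\def\d{\,\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Phase retrieval of FrFT's in the plane]{Uniqueness and ambiguities in the phase retrieval problem for fractional Fourier transforms in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

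\begin{abstract}
We find all pairs of finite energy functions of two variables whose fractional Fourier transforms have the same modulus for every order. Equivalently, we find all pairs of such paraxial beams with the same intensity in every transverse plane. Apart from a constant phase factor, there are only two ambiguities: reversing the vortex of a beam that has a single angular order, and conjugating a self-similar Gaussian mode. In particular, the data leave at most two candidates, and only one if the intensity is not centrally symmetric. The first step holds in every dimension: if two free Schr\"odinger evolutions of finite energy have the same modulus at all times, then their quotient is a rational function of space and time.
\end{abstract}

\maketitle

\section{Introduction}

Detectors of light, X-rays or electrons record intensities. A wave is therefore known only through the moduli of some of its transforms, and phase retrieval asks how much of the wave these data retain ({\it see} \cite{GKR} for a survey). For a wave that propagates freely, the relevant transforms are the fractional Fourier transforms (FrFT).

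To define them, write $\hat u(\xi)=(2\pi)^{-d/2}\int_{\R^d}u(x)e^{-ix\cdot\xi}\d x$, and let $\hh_n$ be the eigenspace of $\frac12(-\Delta+|x|^2)$ with eigenvalue $n+d/2$. The FrFT of order $\alpha$ is the unitary operator $\ff_\alpha$ on $L^2(\R^d)$ that equals $e^{-in\alpha}$ on $\hh_n$. Thus $\ff_0u=u$ and $\ff_{\pi/2}u=\hat u$. Up to a dilation, this is the setting of Jaming \cite{Ja}, who posed the following problem.

\begin{problem}\label{pb}
Let $\tau$ be a set of angles and let $u,v\in L^2(\R^d)$ satisfy $|\ff_\alpha v|=|\ff_\alpha u|$ for all $\alpha\in\tau$. Is $v=cu$ with $|c|=1$? If not, what are the possible $u$ and $v$?
\end{problem}

We call $u$ and $v$ \emph{partners} if $|\ff_\alpha v|=|\ff_\alpha u|$ for every $\alpha$.

Much is known when $d=1$. Partners are proportional \cite[Theorem 5.1]{Ja}. Pineau, Ramos and Taylor \cite{PRT} showed that an interval of angles is enough, and extended this to Schr\"odinger equations with potentials. After partial results in \cite{CHST,AJ}, Fang and Hou \cite{FH} proved that no finite set of angles is enough.

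An optical field, however, depends on two transverse variables, and for $d=2$ even the full set of angles fails. Gori, Santarsiero and Guattari \cite{GSG} observed that opposite vortices $h(r)e^{\pm im\theta}$ have the same intensity in every plane. An example of this kind was used in \cite{PRT} to disprove the expected extension of the one-dimensional theorem. Positive results in optics rest on the transport of intensity equation \cite{Te}, which determines the phase when the intensity has no zeros \cite{GRN}. But vortices occur in most diffracted fields \cite{Nu,LGBV}, and each of them is a potential source of ambiguity. To our knowledge, it was not known which planar fields have a non-proportional partner.

We answer this question completely for fields of \emph{finite energy}, that is, in the space
$$
\Sigma=\{u\in L^2\,:\ \nabla u\in L^2,\ |x|u\in L^2\}.
$$
Theorem \ref{th:main} states that, up to translation, modulation, dilation, multiplication by a chirp and constant phases, the only non-proportional partners in $\Sigma(\R^2)$ are
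$$
h(r)Y(\theta)\quad\mbox{and}\quad h(r)\overline{Y(\theta)},\qquad\mbox{where }Y=c_+e^{im\theta}+c_-e^{-im\theta},
$$
and
$$
w\quad\mbox{and}\quad\bar w,\qquad\mbox{where }w\in\hh_N.
$$
Every other field is uniquely determined, however many vortices it has. No field has more than one non-proportional partner, up to a phase. For compactly supported fields only the first family survives, and a convergent sequence of angles suffices.

The proof rests on a rigidity property that holds in every dimension (Theorem \ref{th:rat}): the quotient of the Schr\"odinger evolutions of two partners is a \emph{rational} function. Reflecting a unimodular quotient across the real axis is the classical tool of phase retrieval, going back to Akutowicz \cite{Ak}. Here we reflect in the \emph{time} variable and combine this with Hartogs' phenomenon. Rationality turns the nonlinear problem into an overdetermined linear system. In the plane, this system must degenerate at some complex time, and the two families correspond to this time being real or not.

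Section \ref{sec:phys} recalls the physical models and Section \ref{sec:prelim} collects the tools. Section \ref{sec:rat} proves rationality. Section \ref{sec:main} contains the classification and its consequences.

\section{Physical models behind the problem}\label{sec:phys}

\subsection{Paraxial beams and the free Schr\"odinger equation}
In the Fresnel approximation, a monochromatic field equal to $u$ in one plane is equal, at the normalised distance $t$, to the solution $U=e^{it\Delta/2}u$ of
$$
\partial_tU=LU,\qquad L=\tfrac i2\Delta .
$$
The same equation governs a free quantum particle. The lens formula gives
$$
|\ff_\alpha u(x)|=(\cos\alpha)^{-d/2}\,|U(x/\cos\alpha,\tan\alpha)|,\qquad|\alpha|<\pi/2 .
$$
Hence $u$ and $v$ are partners if and only if $|U(\cdot,t)|=|V(\cdot,t)|$ for all real $t$. Throughout, $U,V,F,G$ denote the evolutions of $u,v,f,g$.

\subsection{Transport of intensity and of momentum}
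If $u\in H^1$ and $\eta\in C_c^\infty(\R^d)$, then $t\mapsto\int\eta|U|^2$ is of class $C^2$, and
\begin{align}
\frac{\mathrm d}{\mathrm dt}\int\eta|U|^2&=\int\nabla\eta\cdot\Im(\bar U\nabla U),\label{eq:tie}\\
\frac{\mathrm d^2}{\mathrm dt^2}\int\eta|U|^2&=\int\nabla^2\eta(\nabla U,\nabla\bar U)-\frac14\int|U|^2\Delta^2\eta .\label{eq:mom}
\end{align}
Here $\nabla^2\eta$ is the Hessian, viewed as a bilinear form. The first identity is the transport of intensity equation. It determines the current $\Im(\bar U\nabla U)$ only up to a divergence free field, which is why the plane differs from the line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Extension of holomorphic and meromorphic functions}
The results of this subsection are classical.

\begin{lemma}\label{lem:hartogs}
Let $D\subset\C$ be a disc, $D'\subset D$ a non-empty domain and $B\subset\C^d$ a ball. Every holomorphic (resp.\ meromorphic) function on $(\C^d\times D')\cup(B\times D)$ extends holomorphically (resp.\ meromorphically) to $\C^d\times D$.
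\end{lemma}

\begin{proof}
Expand a holomorphic function as $\sum_\beta\varphi_\beta(t)(x-x_0)^\beta$ at the centre $x_0$ of $B$. Cauchy's inequalities give $|\varphi_\beta|\le C\varrho^{-|\beta|}$ on compact subsets of $D$, for a fixed $\varrho>0$. They also give $|\varphi_\beta|\le C_RR^{-|\beta|}$ on a closed disc in $D'$, for every $R$. By the two constants theorem, bounds of the second kind hold on every compact subset of $D$. So the series converges on $\C^d\times D$.

The meromorphic case follows, because every meromorphic function on a domain of $\C^n$ is a quotient of two holomorphic functions \cite{KS}.
\end{proof}

\begin{lemma}\label{lem:psh}
Let $(\varphi_n)$ be plurisubharmonic and uniformly bounded above on a ball $B\subset\C^d$. Assume that $\limsup\varphi_n\le c$ on a subset of $B\cap\R^d$ of positive Lebesgue measure, and let $c'>c$. Then there is a ball $B'\subset B$ on which $\varphi_n\le c'$ for all large $n$.
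\end{lemma}

\begin{proof}
The function $\varphi=\limsup\varphi_n$ agrees with its upper regularisation $\varphi^*$ outside a pluripolar set \cite{BT}. A subset of $\R^d$ of positive measure is not pluripolar. So the open set $\{\varphi^*<(c+c')/2\}$ is not empty, and Hartogs' lemma applies on its compact subsets.
\end{proof}

We also use two theorems that can be found in \cite{GH}. A meromorphic function extends across an analytic set of codimension two (Levi), and a meromorphic function on $\P^n(\C)$ is rational (Hurwitz).

\subsection{Some facts on the Schr\"odinger group}
Let $\H=\{t\in\C:\Im t<0\}$. For complex vectors, $x\cdot y$ denotes the bilinear product. If $u\in L^2$, then
$$
U(x,t)=(2\pi)^{-d/2}\int e^{ix\cdot\xi-it|\xi|^2/2}\hat u(\xi)\d\xi
$$
is holomorphic on $\C^d\times\H$, and $|U(x,t)|\le C_te^{C_t|x|^2}$. The map $t\mapsto U(\cdot,t)$ is continuous from $\overline\H$ to $L^2(\R^d)$, and $u\mapsto U(\cdot,t)$ is injective for each $t\in\overline\H$. If $\widetilde U$ is the evolution of $\hat u$, then
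\begin{equation}\label{eq:pc}
U(x,t)=(it)^{-d/2}e^{ix\cdot x/2t}\,\widetilde U(x/t,-1/t).
\end{equation}
The next lemma is due to Sj\"olin and Vega \cite{Sj,Ve}.

\begin{lemma}\label{lem:cont}
Let $u\in H^s(\R^d)$ with $s>1/2$. For almost every $x\in\R^d$, the function $U(x,\cdot)$ extends continuously to $\overline\H$. For each real $t$, its boundary value equals $e^{it\Delta/2}u$ almost everywhere.
\end{lemma}

\begin{proof}
Write $U(x,t)=\int_0^\infty e^{-itk^2/2}\omega(x,k)\d k$, where
$$
\omega(x,k)=(2\pi)^{-d/2}k^{d-1}\int_{S^{d-1}}e^{ikx\cdot e}\hat u(ke)\d e .
$$
By \cite[Theorem 7.1.26]{Ho} and scaling,
$$
\int_{|x|\le R}|\omega(x,k)|^2\d x\le CR\,k^{d-1}\int_{S^{d-1}}|\hat u(ke)|^2\d e.
$$
Cauchy--Schwarz in $k$ gives $\int_0^\infty\|\omega(\cdot,k)\|_{L^2(|x|\le R)}\d k\le C_R\|u\|_{H^s}$. So $\omega(x,\cdot)\in L^1$ for almost every $x$, and dominated convergence concludes.
\end{proof}

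\subsection{Symmetries of the problem}
Consider the operators
\begin{equation}\label{eq:T}
Tw(x)=a^{-d/2}e^{i\xi_0\cdot x+i\kappa|x-x_0|^2}\,w\Bigl(\frac{x-x_0}{a}\Bigr),\qquad x_0,\xi_0\in\R^d,\ \kappa\in\R,\ a>0 .
\end{equation}
Let $\gg$ be the group generated by these operators, the $\ff_\alpha$ and the unimodular constants. It contains $e^{it\Delta/2}$ for real $t$, and it preserves $\Sigma$. By the Iwasawa decomposition of $SL_2(\R)$, every element of $\gg$ has the form $cT\ff_\alpha$ ({\it see e.g.} \cite{Fo}). Applying this to $\ff_\beta\gamma$, we see that each $\gamma\in\gg$ maps partners to partners.

\subsection{A computation in polar coordinates}
In the plane, put
$$
r^2=x\cdot x,\qquad E=x\cdot\nabla=r\partial_r,\qquad\Theta=x_1\partial_2-x_2\partial_1=\partial_\theta .
$$
For real or complex $x$, the operators $E$ and $\Theta$ commute, and
$$
r^2\Delta=E^2+\Theta^2,\qquad r^2\,\nabla\varphi\cdot\nabla\psi=E\varphi\,E\psi+\Theta\varphi\,\Theta\psi .
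$$
On functions of $\theta$, we write a prime for $\Theta$.

\begin{lemma}\label{lem:polar}
Let $Y_1,Y_2$ solve $Y''=-\nu(\theta)Y$, with $Y_1\ne0$. Put $\lambda_0=Y_2/Y_1$ and $\mu=\lambda_0'\nu'/(2r^4)$. Let $f=h(r)Y_1(\theta)$ and $g=h(r)Y_2(\theta)$, where $h$ is a distribution or a holomorphic function. Then, away from $r=0$,
\begin{align*}
Lg&=\lambda_0Lf,\qquad\qquad L^2g=\lambda_0L^2f+\mu f,\\
L^3g&=\lambda_0L^3f+3\mu Lf+i\lambda_0'r^{-6}\bigl[(5\nu'+\tfrac12\nu''')f-3\nu'Ef\bigr].
\end{align*}
\end{lemma}

\begin{proof}
Each side is a linear differential operator in $r$ applied to $h$, so it suffices to take $h=r^\gamma$. For any solution $Y$, we have $\Delta^j(r^\gamma Y)=r^{\gamma-2j}(\alpha_jY+\beta_jY')$, where $\alpha_0=1$, $\beta_0=0$ and
\begin{align*}
\alpha_{j+1}&=((\gamma-2j)^2-\nu)\alpha_j+\alpha_j''-2\nu\beta_j'-\nu'\beta_j,\\
\beta_{j+1}&=((\gamma-2j)^2-\nu)\beta_j+\beta_j''+2\alpha_j'.
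\end{align*}
Thus $\alpha_1=\gamma^2-\nu$, $\beta_1=0$, $\beta_2=-2\nu'$ and
$$
\beta_3=-2\nu'(3\gamma^2-12\gamma+20-3\nu)-4\nu'''.
$$
Since $Y_2'-\lambda_0Y_1'=\lambda_0'Y_1$, we get $L^jg-\lambda_0L^jf=(i/2)^jr^{-2j}\beta_j\lambda_0'f$. It remains to use $Lf=\frac i2r^{-2}(\gamma^2-\nu)f$ and $Ef=\gamma f$.
\end{proof}

\section{The quotient of two partners}\label{sec:rat}

\begin{theorem}\label{th:rat}
Let $d\ge1$ and $s>1/2$. Let $u\neq0$ be such that $u,\hat u\in H^s(\R^d)$, and let $v$ be a partner of $u$. Then $M=V/U$ is a rational function of $(x,t)$, and
\begin{equation}\label{eq:unimod}
M(x,t)\,\overline{M(\bar x,\bar t)}=1 .
\end{equation}
\end{theorem}

\begin{proof}
As $|v|=|u|$ and $|\hat v|=|\hat u|$, we also have $v,\hat v\in H^s$. The function $M$ is meromorphic on $\C^d\times\H$. By Lemma \ref{lem:cont}, for almost every real $x$, the functions $U(x,\cdot)$ and $V(x,\cdot)$ are continuous on $\overline\H$. For almost every $x$, their moduli agree at all rational times, hence on $\R$.

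Fix $t_0\in\R$. We first extend $M$ across $t=t_0$. Since $U(\cdot,t_0)\ne0$ in $L^2$, there are $\delta>0$ and a set $S\subset\R^d$ of positive measure with the following property. For $x\in S$, the function $U(x,\cdot)$ has no zero in $\overline\H\cap D(t_0,3\delta)$, and $\frac12\le|M(x,\cdot)|\le2$ there. By Schwarz reflection, $M(x,\cdot)$ then extends holomorphically to $D(t_0,3\delta)$, and is bounded by $2$.

Let $x_0\in S$ be a point of density and $t_*=t_0-i\delta$. As $U(x_0,t_*)\ne0$, the function $M$ is holomorphic and bounded near $(x_0,t_*)$. Write it as $\sum M_n(x)(t-t_*)^n$. The functions $\frac1n\log|M_n|$, $n\ge1$, are plurisubharmonic and uniformly bounded above on a complex ball $B$ centred at $x_0$. On $S\cap B$ we have $|M_n|\le2(2\delta)^{-n}$. By Lemma \ref{lem:psh}, the series defines a holomorphic function on $B'\times D$, where $B'$ is some ball and $D=D(t_*,3\delta/2)$. This disc contains the interval $(t_0-\delta,t_0+\delta)$.

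Lemma \ref{lem:hartogs}, with $D'=D\cap\H$, now extends $M$ meromorphically to $\C^d\times D$. The extension has modulus one almost everywhere on $S\times(t_0-\delta,t_0+\delta)$. So \eqref{eq:unimod} holds for $t$ near $t_0$. As $t_0$ is arbitrary, we may use \eqref{eq:unimod} to define $M$ for $\Im t>0$, and $M$ becomes meromorphic on $\C^{d+1}$.

The same applies to the partners $\hat u,\hat v$, and gives a meromorphic function $\widetilde M$ on $\C^{d+1}$. By \eqref{eq:pc}, $M(x,t)=\widetilde M(x/t,-1/t)$. Identify $(x,t)$ with $[x:t:1]\in\P^{d+1}(\C)$. We have shown that $M$ is meromorphic in two affine charts: the one where the last coordinate is non-zero, and the one where $t\ne0$. The complement of their union has codimension two. By the theorems of Levi and Hurwitz, $M$ is rational.
\end{proof}

\begin{remark}
We did not need a point $x$ at which $U(x,\cdot)$ has no real zero. The set $S$ may change with $t_0$, and Lemma \ref{lem:hartogs} is what joins the local extensions.
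\end{remark}

\section{Reconstruction of a function in the plane from all its fractional Fourier intensities}\label{sec:main}

\subsection{The classification}

\begin{theorem}\label{th:main}
Let $u\in\Sigma(\R^2)$ and $v\in L^2(\R^2)$. Then $|\ff_\alpha v|=|\ff_\alpha u|$ for every $\alpha$ if and only if, for some $c\in\C$ with $|c|=1$, either $v=cu$ or
$$
u=Tw,\qquad v=c\,Tw^\sharp ,
$$
where $T$ is of the form \eqref{eq:T} and one of the following holds.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item {\rm(Vortex)} $w=h(r)Y(\theta)$ and $w^\sharp=h(r)\overline{Y(\theta)}$, where $h$ is complex valued and $Y=c_+e^{im\theta}+c_-e^{-im\theta}$ for an integer $m\ge1$ and constants $c_\pm\in\C$.
\item {\rm(Mode)} $w\in\hh_N$ for some $N$, and $w^\sharp=\bar w$.
\end{enumerate}
\end{theorem}

The functions $w,w^\sharp$ are non-proportional exactly when $w\neq0$ and $|c_+|\ne|c_-|$ in case (i), and exactly when $w$ is not a multiple of a real function in case (ii).

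Sufficiency is elementary. As $\ff_\alpha$ commutes with rotations and reflections, it maps $he^{\pm im\theta}$ to $h_\alpha e^{\pm im\theta}$ with the same $h_\alpha$ for both signs. On $\hh_N$ it is a scalar. These remarks also show that the conclusion of the theorem is invariant under $\gg$.

We turn to necessity. Let $u,v$ be linearly independent partners, so that both lie in $\Sigma$. Write
$$
u=f+ig,\qquad v=f-ig .
$$
Then $f,g$ are linearly independent, and $F\bar G$ is real for real $(x,t)$. By Theorem \ref{th:rat},
$$
\lambda=G/F=B/A
$$
for some coprime polynomials $A,B$ in $(x,t)$ with \emph{real} coefficients. The identity $AG=BF$ holds for all $t\in\overline\H$.

For each $t_1\in\C$, the function $\lambda(\cdot,t_1)$ is neither constant nor identically infinite. Indeed, by reality we may take $t_1\in\overline\H$, and then a non-trivial combination of $F$ and $G$ would vanish at time $t_1$. So the functions
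$$
\lambda_j=\partial_t^j\lambda(\cdot,t_1)
$$
belong to the field $\rr=\C(x_1,x_2)$ of rational functions. For $t_1\in\overline\H$, off the curve $A(\cdot,t_1)=0$, Leibniz' rule gives
\begin{equation}\label{eq:leib}
L^jG(\cdot,t_1)=\sum_{k=0}^j\binom jk\lambda_k\,L^{j-k}F(\cdot,t_1).
\end{equation}
When $t_1$ is real, this holds in the sense of distributions. The case $j=1$ reads
\begin{equation}\label{eq:lam}
(\partial_t\lambda)\,F=\tfrac i2(\Delta\lambda)\,F+i\,\nabla\lambda\cdot\nabla F .
\end{equation}

\begin{definition}
A time $t_1\in\C$ is \emph{straight} if $\lambda_0=\lambda(\cdot,t_1)$ is constant on the lines of a pencil. This means that either $(x-x_*)\cdot\nabla\lambda_0=0$ for some $x_*\in\C^2$, or $e\cdot\nabla\lambda_0=0$ for some non-zero $e\in\C^2$.
\end{definition}

The pencil is unique, because $\lambda_0$ is not constant. The set of straight times is invariant under conjugation, and at a real straight time the pencil is real.

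\subsection{Existence of a straight time}

\begin{proposition}\label{prop:straight}
After replacing $(u,v)$ by $(\hat u,\hat v)$ if necessary, there is a straight time in $\overline\H$.
\end{proposition}

\begin{proof}
Use the coordinates $z=x_1+ix_2$ and $\zeta=x_1-ix_2$, in which $L=2i\partial_z\partial_\zeta$. Let $t_1$ be a time that is not straight. Then $\lambda_z(\cdot,t_1)\not\equiv0$. Put
$$
p=\lambda_\zeta/\lambda_z,\qquad K=p_\zeta-pp_z .
$$

We claim that $K(\cdot,t_1)\not\equiv0$. The field $\partial_\zeta-p\partial_z$ is tangent to the level curves of $\lambda_0$. If $K(\cdot,t_1)\equiv0$, its slope is constant along them, so $\lambda_0$ is constant on a line through each generic point. Two such lines carrying different values meet in $\P^2(\C)$ at an indeterminacy point of $\lambda_0$. There are finitely many indeterminacy points, so infinitely many of the lines belong to one pencil. The derivative of $\lambda_0$ along this pencil vanishes on infinitely many lines, hence identically. Then $t_1$ would be straight, and the claim follows.

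Equation \eqref{eq:lam} takes the form
\begin{equation}\label{eq:first}
F_\zeta+pF_z+qF=0,\qquad q=(\lambda_{z\zeta}+\tfrac i2\lambda_t)/\lambda_z .
\end{equation}
Apply $\partial_t-L$, which annihilates $F$ and its derivatives. The second order terms that remain are $-2i(p_\zeta F_{zz}+p_zF_{z\zeta})$. Eliminating $F_\zeta$ and $F_{z\zeta}$ by \eqref{eq:first}, we obtain
$$
KF_{zz}=\beta F_z+\gamma F,
$$
where $\beta,\gamma$ are polynomials in $p,q$ and their derivatives. These two equations express every space derivative of $F$ through $F$ and $F_z$. As $F_t=LF$, we get a linear system
\begin{equation}\label{eq:ode}
\partial_t\binom{F}{F_z}=\mathcal A(x,t)\binom{F}{F_z}.
\end{equation}
The matrix $\mathcal A$ is rational. It is holomorphic on $B_1\times D$, for some ball $B_1\subset\C^2$ and some disc $D$ centred at $t_1$.

Suppose that a continuation of $F$ is holomorphic on $\C^2\times D'$ for a disc $D'\subset D$. Solving \eqref{eq:ode} with $x$ as a parameter extends it to $B_1\times D$, and Lemma \ref{lem:hartogs} extends it to $\C^2\times D$. Hence, if no time is straight, $F$ continues along every path in the $t$-plane. By the monodromy theorem, $F$ is then entire on $\C^3$.

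If moreover $0$ is not straight for $(\hat u,\hat v)$, the same argument shows that the evolution $\widetilde F$ of $\hat f$ is holomorphic near $\C^2\times\{0\}$. By \eqref{eq:pc}, $F(x,t)\to0$ as $|t|\to\infty$, for each $x$. Liouville's theorem gives $F=0$, a contradiction.
\end{proof}

\subsection{Real straight times: vortices}

\begin{proposition}\label{prop:real}
If some real time is straight, then $(u,v)$ is as in case {\rm(i)} of Theorem \ref{th:main}.
\end{proposition}

\begin{proof}
We may assume that the straight time is $0$. Then $v=e^{-2i\phi}u$, where $\tan\phi=\lambda_0$. The difference of the currents of $u$ and $v$ is $2|u|^2\nabla\phi$, and it is integrable. By \eqref{eq:tie},
\begin{equation}\label{eq:div}
\operatorname{div}\bigl(|u|^2\nabla\phi\bigr)=0 .
\end{equation}
If the pencil consists of parallel lines, choose orthonormal coordinates in which $\phi=\phi(x_1)$. Then $|u|^2\phi'$ is integrable and independent of $x_1$, hence zero. This is absurd. So, after a translation, $\phi=\phi(\theta)$.

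Write $\lambda_0=B_0/A_0$, with $A_0,B_0$ real, coprime and homogeneous of the same degree. We may take $e^{i\phi}=(A_0+iB_0)/|A_0+iB_0|$, which is real analytic on the circle. By \eqref{eq:div}, $|u|^2\phi'$ depends only on $r$, and it is not identically zero. So $\phi'$ has constant sign. Since $|u|^2$ is integrable, so is $1/\phi'$, and thus $\phi'$ has no zero. Exchanging $u$ and $v$ if necessary, we assume $\phi'>0$. Set
$$
Y=e^{i\phi}/\sqrt{\phi'},\qquad h=u/Y .
$$
Then
$$
u=hY,\qquad v=h\bar Y,\qquad|h|=R(r),\qquad\Im(\bar YY')=1 .
$$
The last identity implies $Y''=-\nu Y$, with $\nu$ real. Since $2|u||\nabla\phi|\le|\nabla u|+|\nabla v|$, we have $h/r\in L^2$. Hence $\nabla h\in L^2$ on $\R^2\setminus\{0\}$, and $R\in H^1_{\rm loc}(0,\infty)$.

\medskip
\noindent{\bf Fact 1.} {\sl There is $\xi\in\R^2$ such that $e^{-i\xi\cdot x}h$ is radial.}

\begin{proof}[Proof of Fact 1]
Let $J=\Im(\bar h\nabla h)$. Subtracting the identities \eqref{eq:mom} for $u$ and $v$ at $t=0$ gives
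\begin{equation}\label{eq:weak}
\int\nabla^2\eta(J,\nabla\theta)\d x=0,\qquad\eta\in C_c^\infty(\R^2\setminus\{0\}).
\end{equation}
Where $R>0$, write $J=R^2(b\,e_r+\psi\,e_\theta)$ in the polar frame. The field $J/R^2$ is locally the gradient of the phase of $h$, so $\partial_r(r\psi)=\partial_\theta b$. For the Fourier coefficients in $\theta$, this reads $(r\psi_k)'=ikb_k$. (In the proof of this fact, a prime on a function of $r$ denotes $\partial_r$.) As $\nabla h\in L^2$,
\begin{equation}\label{eq:energy}
\int_{R>0}R^2\bigl(|\psi_k|^2+r^2|\psi_k'|^2\bigr)\,r\d r<\infty .
\end{equation}

Take $\eta=r\chi(r)e^{-ik\theta}$. Then
$$
\nabla^2\eta(e_r,e_\theta)=-ik\chi'e^{-ik\theta},\qquad\nabla^2\eta(e_\theta,e_\theta)=\bigl(\chi'+(1-k^2)\chi/r\bigr)e^{-ik\theta}.
$$
So \eqref{eq:weak} says that, in the sense of distributions on $(0,\infty)$,
\begin{equation}\label{eq:flux}
\Psi_k'=(k^2-1)R^2\psi_k/r,\qquad\mbox{where }\Psi_k=rR^2\psi_k'.
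\end{equation}
Here $\Psi_k$ and $R^2\psi_k$ are set to $0$ where $R=0$. In particular, $\Psi_k$ has a locally absolutely continuous representative. Fix a component $I$ of $\{R>0\}$.

\smallskip
\emph{The mode $k=0$.} On $I$ we have $\psi_0=c/r$. If $c\ne0$, then \eqref{eq:flux} forces $R=Cr$ on $I$. Then $I$ is unbounded and $u\notin L^2$. So $\psi_0=0$ on $I$.

\smallskip
\emph{The modes $|k|=1$.} Here $\Psi_k$ is constant on $(0,\infty)$. By \eqref{eq:energy} and Cauchy--Schwarz, $\int|\Psi_k|\,r\d r<\infty$. So $\Psi_k=0$, and $\psi_k$ is constant on $I$.

\smallskip
\emph{The modes $|k|\ge2$.} On $I$, let $N=\Re(\Psi_k\overline{\psi_k})$. By \eqref{eq:flux},
$$
N'=rR^2|\psi_k'|^2+(k^2-1)R^2|\psi_k|^2/r\ \ge\ 3|N|/r ,
$$
and by \eqref{eq:energy}, $\int_I|N|\,r\d r<\infty$. If $N(r_0)>0$, then $N\ge cr^3$ to the right of $r_0$. If $N(r_0)<0$, then $|N|\ge cr^{-3}$ to the left of $r_0$. In both cases, integrability shows that the corresponding endpoint $r_*$ of $I$ lies in $(0,\infty)$. Moreover $|N|\ge c>0$ near $r_*$.

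Now $R(r_*)=0$, so $R^2\le C|r-r_*|$ near $r_*$. Since $|\Psi_k|^2/R^2$ is integrable there by \eqref{eq:energy}, we get $\Psi_k(r_*)=0$. Put $\varrho(r)=\bigl|\int_{r_*}^rR^2\bigr|$. Integrating \eqref{eq:flux} and using Cauchy--Schwarz gives $|\Psi_k|^2\le C\varrho$. Hence $|\psi_k|^2\ge c'/\varrho$ near $r_*$, and
$$
\int R^2|\psi_k|^2\ge c'\int|\varrho'|/\varrho=\infty .
$$
This contradicts \eqref{eq:energy}. So $N=0$ on $I$, and the formula for $N'$ gives $\psi_k=0$.

\smallskip
We have shown that $r\psi=\Theta(\xi\cdot x)$ on the annulus $r\in I$, for some $\xi\in\R^2$. Thus $\Theta h=i\Theta(\xi\cdot x)\,h$ on this annulus. On the other hand, $f=h\Re Y$ and $\lambda_0'=(\Re Y)^{-2}$. So \eqref{eq:lam} at $t=0$ reads
$$
\Theta h=-\frac{ir^2\lambda_1}{\lambda_0'}\,h\qquad\mbox{a.e. on }\R^2 .
$$
The coefficient is rational and equals $i\Theta(\xi\cdot x)$ on an annulus, hence everywhere.
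\end{proof}

After a modulation, which does not change $\lambda_0$, we therefore have $h=h(r)$.

\medskip
\noindent{\bf Fact 2.} {\sl The function $\nu$ is constant.}

\begin{proof}[Proof of Fact 2]
Apply Lemma \ref{lem:polar} to $f=h\Re Y$ and $g=h\Im Y$, and compare with \eqref{eq:leib}. We obtain $\lambda_1=0$, $\lambda_2=\mu$ and, almost everywhere,
\begin{equation}\label{eq:third}
\lambda_3f=i\lambda_0'r^{-6}\bigl[(5\nu'+\tfrac12\nu''')f-3\nu'Ef\bigr].
\end{equation}
Multiply by $\bar f$ and take imaginary parts. As $\lambda_3$ is real,
$$
(10\nu'+\nu''')R^2=3\nu'\,r\partial_r(R^2).
$$
If $\nu'\not\equiv0$, then $r\partial_r(R^2)=cR^2$ for a constant $c$. So $R$ is a constant times a power of $r$ on $(0,\infty)$, which is impossible for $0\ne u\in L^2$.
\end{proof}

The real and imaginary parts of $Y$ are now independent $2\pi$-periodic solutions of $Y''=-\nu Y$, with $\nu$ constant. So $\nu=m^2$ for an integer $m\ge1$, and we are in case (i).
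\end{proof}

\subsection{Non-real straight times: Gaussian factors}

\begin{proposition}\label{prop:gauss}
Assume that no real time is straight and that $t_1\in\H$ is straight. Then $\hat f=pe^Q$ and $\hat g=qe^Q$, where $p,q,Q$ are polynomials, $\deg Q=2$, and the quadratic part of $\Re Q$ is negative definite.
\end{proposition}

\begin{proof}
Let $F_0=F(\cdot,t_1)$, an entire function. Near a generic point, put $\Phi=\log F$ and $\Phi_j=\partial_t^j\Phi(\cdot,t_1)$. We have
\begin{equation}\label{eq:log}
\partial_t\Phi=\tfrac i2(\Delta\Phi+\nabla\Phi\cdot\nabla\Phi),\qquad\partial_t\lambda=\tfrac i2\Delta\lambda+i\nabla\Phi\cdot\nabla\lambda .
\end{equation}
We claim that $\nabla\Phi_0$ is rational. Suppose that it is not. We will show that every time is then straight, against the hypothesis. In the two cases below, $\equiv$ denotes equality modulo $\rr$.

\medskip
\emph{Case 1: the pencil has a finite centre.} After a complex translation, the centre is $0$, so that $E\lambda_0=0$ and $\lambda_0'\ne0$. By \eqref{eq:log},
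$$
\lambda_1=\frac{i\lambda_0'}{r^2}\,\sigma,\qquad\mbox{where }\sigma=\Theta\Phi_0+\frac{\lambda_0''}{2\lambda_0'} .
$$
So $\sigma$ and $\Theta\Phi_0$ are rational, and therefore $y=E\Phi_0$ is not. Since $\Theta y=E\sigma$, the first equation in \eqref{eq:log} gives $\Theta\Phi_1\equiv ir^{-2}yE\sigma$. Differentiating the second one in $t$, we get
$$
\lambda_2\equiv\frac i{r^2}\bigl(yE\lambda_1+\lambda_0'\Theta\Phi_1\bigr)\equiv-\frac{2\lambda_0'}{r^4}(E\sigma-\sigma)\,y .
$$
As $\lambda_2\in\rr$ and $y\notin\rr$, the function $\sigma$ is homogeneous of degree one.

Let $\ell$ be a non-zero linear form, and write $F_0=\ell^kH$ with $H$ entire and not divisible by $\ell$. Then
$$
\frac{\Theta H}{H}=\sigma-\Bigl(\frac{\lambda_0''}{2\lambda_0'}+k\frac{\Theta\ell}{\ell}\Bigr)
$$
has no pole along $\ell=0$. The two terms on the right are homogeneous of degrees one and zero. Comparing with a dilate, we see that $\sigma$ has no pole along $\ell=0$ either. This holds for every $\ell$, so $\sigma$ is a linear form, say $\sigma=i\Theta(\xi\cdot x)$ with $\xi\in\C^2$.

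Apply to both $F$ and $G$ the complex Galilean transformation
$$
F\mapsto e^{-i\xi\cdot x-i(t-t_1)\xi\cdot\xi/2}F\bigl(x+(t-t_1)\xi,t\bigr).
$$
It preserves the equation, the rationality of $\lambda$, the set of straight times and the function $\lambda_0$. It also preserves the condition $y\notin\rr$. We may thus assume $\sigma=0$.

Locally, we now have $F_0=h(r)Y_1(\theta)$ and $G(\cdot,t_1)=h(r)Y_2(\theta)$, where $Y_1=(\lambda_0')^{-1/2}$ and $Y_2=\lambda_0Y_1$. These have constant Wronskian, so they solve the same equation $Y''=-\nu Y$, and $\nu\in\rr$. Lemma \ref{lem:polar} and \eqref{eq:leib} give \eqref{eq:third}, with $F_0$ in place of $f$. Hence $\nu'y\in\rr$, and $\nu$ is constant. But then $L^jF_0=h_j(r)Y_1$ and $L^jG(\cdot,t_1)=h_j(r)Y_2$ for every $j$, with the same $h_j$. So $G=\lambda_0F$, and every time is straight.

\medskip
\emph{Case 2: the pencil consists of parallel lines.} Then $\lambda_0=\Lambda(n\cdot x)$ for some $n\in\C^2\setminus\{0\}$; we allow $n\cdot n=0$. Put $\sigma=n\cdot\nabla\Phi$ and $\sigma_0=\sigma(\cdot,t_1)$. By \eqref{eq:log},
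\begin{equation}\label{eq:sig}
\partial_t\sigma=\tfrac i2\Delta\sigma+i\nabla\Phi\cdot\nabla\sigma ,
\end{equation}
and $\lambda_1=\frac i2(n\cdot n)\Lambda''+i\Lambda'\sigma_0$. So $\sigma_0\in\rr$. One more differentiation in $t$ gives
$$
\lambda_2\equiv-2\Lambda'\,\nabla\Phi_0\cdot\nabla\sigma_0 .
$$
Thus both $\nabla\Phi_0\cdot n$ and $\nabla\Phi_0\cdot\nabla\sigma_0$ are rational. Since $\nabla\Phi_0$ is not, $\nabla\sigma_0$ is parallel to $n$. That is, $\sigma_0$ is a function of $n\cdot x$.

For any function $\varphi$ of $n\cdot x$, we have $\nabla\Phi\cdot\nabla\varphi=\sigma\varphi'$. By induction, using \eqref{eq:log} and \eqref{eq:sig}, all time derivatives of $\sigma$ and $\lambda$ at $t_1$ are functions of $n\cdot x$. Again every time is straight.

\medskip
This proves the claim. The zero set of $F_0$ is contained in the polar set of the rational field $\nabla F_0/F_0$, so it is algebraic. Hence $F_0=p_0e^{Q_0}$, with $p_0$ a polynomial and $Q_0$ entire. As $\nabla Q_0$ is rational and entire, $Q_0$ is a polynomial. The bound $|F_0|\le Ce^{C|x|^2}$ gives $\deg Q_0\le2$. Since $G(\cdot,t_1)=\lambda_0F_0$ is entire, it equals $q_0e^{Q_0}$ for a polynomial $q_0$.

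A non-zero function of this form lies in $L^2(\R^2)$ only if the quadratic part of $\Re Q_0$ is negative definite. We may therefore take Fourier transforms and multiply by $e^{it_1|\xi|^2/2}$. This gives the stated form of $\hat f$ and $\hat g$, and definiteness follows again from $f\in L^2$.
\end{proof}

\subsection{Polynomial multiples of a Gaussian: modes}

\begin{proposition}\label{prop:mode}
Under the hypotheses of Proposition \ref{prop:gauss}, the pair $(u,v)$ is as in case {\rm(ii)} of Theorem \ref{th:main}.
\end{proposition}

\begin{proof}
Translations, modulations, dilations and real time shifts preserve the absence of real straight times. After a translation and a modulation,
$$
\hat f=p(\xi)e^{-i\xi\cdot Z\xi/2},\qquad\hat g=q(\xi)e^{-i\xi\cdot Z\xi/2},
$$
where $Z=X+iW$, the matrices $X,W$ are real symmetric, and $W$ is negative definite. We write $P^\circ$ for the homogeneous part of top degree of a polynomial $P$. For real $t$,
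$$
F(x,t)=c(t)\,e^{ix\cdot(Z+t)^{-1}x/2}\,\bigl(p^\circ((Z+t)^{-1}x)+\mbox{terms of lower degree}\bigr),
$$
and similarly for $G$. As $F\bar G$ is real, the function $\Lambda=q^\circ/p^\circ$ satisfies
\begin{equation}\label{eq:top}
\Lambda\bigl((Z+t)^{-1}x\bigr)\in\R\cup\{\infty\}\qquad\mbox{for real }x,t .
\end{equation}
If $\Lambda$ is a constant, this constant is real, and we subtract the corresponding multiple of $f$ from $g$. This lowers the degree of $q$ and does not change the real span of $f$ and $g$. So we may assume that $\Lambda$ is not constant.

\medskip
\noindent{\bf Fact 3.} {\sl The matrix $Z$ is scalar, and $\Lambda$ is homogeneous of degree zero.}

\begin{proof}[Proof of Fact 3]
Let $[e_j]\in\P^1(\C)$ be the zeros and poles of $\Lambda$. By \eqref{eq:top}, the set of points $[(Z+t)e_j]$ is invariant under conjugation for each real $t$. So for each $j$ there is $j'$ such that
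$$
\det\bigl((Z+t)e_j,(\bar Z+t)\bar e_{j'}\bigr)=0
$$
for infinitely many $t$, hence for all $t$. The coefficient of $t^2$ shows that $\bar e_{j'}$ is parallel to $e_j$. The identity then becomes $\det((X+t)e_j,We_j)=0$. As $W$ is invertible, $e_j$ is an eigenvector of both $W$ and $X$.

Suppose that $Z$ is not scalar. Then $Z=\operatorname{diag}(z_1,z_2)$ in a real orthonormal basis, with $z_1\neq z_2$, and $\Lambda=c\,x_1^{m_1}x_2^{m_2}$. By \eqref{eq:top}, $c\,(t+z_1)^{-m_1}(t+z_2)^{-m_2}$ is real for real $t$. Since $z_1,z_2$ are distinct points of $\H$, this forces $m_1=m_2=0$, a contradiction.

So $Z=z_1I$. If $\Lambda$ has degree $k$, then $(t+z_1)^{-k}$ has constant argument modulo $\pi$ on $\R$. Hence $k=0$.
\end{proof}

After a time shift and a dilation, $Z=-iI$. Thus
$$
f=e^{-r^2/2}\sum_{n\le N}p_n,\qquad g=e^{-r^2/2}\sum_{n\le N}q_n ,
$$
where $p_n,q_n$ belong to the space $\mathcal P_n$ of polynomial solutions of
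\begin{equation}\label{eq:herm}
\Delta P=2(EP-nP).
\end{equation}
Moreover $p_N,q_N\ne0$, and $q_N^\circ/p_N^\circ=\Lambda(\theta)$. A non-zero $P\in\mathcal P_n$ has degree $n$ and parity $(-1)^n$, and it is determined by $P^\circ$.

With $s=e^{i\alpha}$, the quotient
$$
\frac{\ff_\alpha g}{\ff_\alpha f}=\frac{q_N+sq_{N-1}+s^2q_{N-2}+\cdots}{p_N+sp_{N-1}+s^2p_{N-2}+\cdots}
$$
is real. Expand it in powers of $1/r$ along a generic ray. Each coefficient is a polynomial in $s$ which is real for $|s|=1$, hence constant. So the quotient does not depend on $s$. It equals the real rational function $\ell=q_N/p_N=\lambda(\cdot,0)$, and $q_n=\ell p_n$ for every $n$. By parity,
$$
\ell=\Lambda(\theta)+\ell_1(\theta)r^{-2}+\ell_2(\theta)r^{-4}+\cdots .
$$

Call $P\ne0$ \emph{admissible of level $n$} if $P$ and $\ell P$ both lie in $\mathcal P_n$. By \eqref{eq:herm}, an admissible $P$ satisfies
\begin{equation}\label{eq:adm}
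\Delta\ell+2\nabla\log P\cdot\nabla\ell=2E\ell .
\end{equation}
If $P$ and $\tilde P$ are admissible of levels $n$ and $\tilde n$, then
\begin{equation}\label{eq:orth}
\nabla\log(\tilde P/P)\cdot\nabla\ell=0 .
\end{equation}
The leading term of \eqref{eq:orth} is $r^{-2}\Lambda'\,\Theta\log(\tilde P^\circ/P^\circ)$. So, after multiplying $\tilde P$ by a constant, $P^\circ=r^nY(\theta)$ and $\tilde P^\circ=r^{\tilde n}Y(\theta)$ with the same $Y$. In particular, admissible polynomials of the same level are proportional.

Since $\ell$ is real, $\overline{p_N}$ is admissible of level $N$. So $p_N$ and $q_N$ are real up to a common constant factor. If no other level occurs, then $f$ and $g$ are real elements of $\hh_N$ up to this factor. Their real span is unchanged by the earlier subtraction, so $v=c\bar u$ with $u\in\hh_N$, and we are in case (ii). The following fact, together with the assumption that time $0$ is not straight, therefore ends the proof.

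\medskip
\noindent{\bf Fact 4.} {\sl If there are admissible polynomials $P,\tilde P$ of levels $n\ne\tilde n$, then $\ell=\Lambda$.}

\begin{proof}[Proof of Fact 4]
Put $\nu=-Y''/Y$ and $k=\tilde n-n$, and expand
$$
\log P=n\log r+\log Y+\pi_1(\theta)r^{-2}+\pi_2(\theta)r^{-4}+\cdots .
$$
Divide \eqref{eq:herm} by $P$. The terms in $r^{-2}$ and $r^{-4}$ give
$$
4\pi_1=\nu-n^2,\qquad-8\pi_2=(4-4n)\pi_1+\pi_1''+2(Y'/Y)\pi_1' .
$$
The same holds for $\tilde P$, with $\tilde n$ in place of $n$. Hence $\tilde\pi_1'=\pi_1'=\nu'/4$ and $\tilde\pi_2'-\pi_2'=k\nu'/8$.

Multiply \eqref{eq:orth} by $r^2$. The terms in $r^{-2}$ and $r^{-4}$ then give
$$
\ell_1=0,\qquad\ell_2=\nu'\Lambda'/32 .
$$
On the other hand, the terms in $r^{-2}$ and $r^{-4}$ of \eqref{eq:adm} give
$$
\Lambda''+2(Y'/Y)\Lambda'=0,\qquad\ell_2=-\nu'\Lambda'/16 .
$$
So $\nu$ is constant, and $Y$ and $\Lambda Y$ are independent solutions of $Y''=-\nu Y$. Both are trigonometric polynomials, since $(\ell P)^\circ=r^n\Lambda Y$. Thus $\nu=m^2$, and both are combinations of $e^{\pm im\theta}$.

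The space $\mathcal P_n$ is invariant under rotations and reflections, and its elements are determined by their top parts. So the elements with top parts $r^ne^{\pm im\theta}$ are $h(r)e^{\pm im\theta}$, with the same $h$. Hence $P=hY$ and $\ell P=h\Lambda Y$.
\end{proof}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Sufficiency was shown above. Linearly dependent partners differ by a unimodular factor. For independent ones, Proposition \ref{prop:straight} and invariance under $\gg$ let us assume that a straight time exists in $\overline\H$. If some real time is straight, Proposition \ref{prop:real} applies. Otherwise Proposition \ref{prop:mode} does.
\end{proof}

\subsection{Consequences}

\begin{corollary}
Let $u\in\Sigma(\R^2)$.
\begin{enumerate}
\item If $|u|$ is not symmetric about any point, then $u$ is determined among all $L^2$ functions, up to a constant phase, by $\{|\ff_\alpha u|\}_{\alpha\in\R}$.
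\item In every case, these data determine $u$ up to a constant phase and at most a twofold ambiguity.
\end{enumerate}
\end{corollary}

\begin{proof}
In both families, $w$ is even or odd. So $|u|$ is symmetric about $x_0$, which proves (1). Likewise $|\hat u|$ is symmetric about $\xi_0$. Thus $u$ determines $x_0$ and $\xi_0$, and we take them to be $0$.

For (2), we compare two non-proportional partners of $u$. For a vortex, $T$ can be absorbed into $h$, and $u$ determines $Y$ up to a constant. For a mode, the Gaussian factor of $u$ determines $a$ and $\kappa$. In each case the partner is determined up to a phase. Finally, if $w=hY$ lies in $\hh_N$, then $h$ is real up to a constant. So $\bar w$ is proportional to $h\bar Y$, and the two constructions agree.
\end{proof}

The next result is a planar counterpart of \cite[Theorem 5.1 (2)]{Ja}.

\begin{corollary}
Let $u\in H^1(\R^2)$ and $v\in L^2(\R^2)$ have compact support. Let $\tau\subset(0,\pi)$ have an accumulation point in $(0,\pi)$, and assume that $|\ff_\alpha v|=|\ff_\alpha u|$ for $\alpha\in\tau$. Then either $v=cu$, or
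$$
u=e^{i\xi_0\cdot x}h(r)Y(\theta),\qquad v=c\,e^{i\xi_0\cdot x}h(r)\overline{Y(\theta)}
$$
in polar coordinates about some point. Here $|c|=1$ and $Y=c_+e^{im\theta}+c_-e^{-im\theta}$.
\end{corollary}

\begin{proof}
Up to a dilation and a constant factor, $|\ff_\alpha u|$ is the modulus of the Fourier transform of $e^{i|x|^2\cot\alpha/2}u$. At each point, the square of this modulus is real analytic in $\cot\alpha\in\R$. So $u$ and $v$ are partners. A non-zero mode does not have compact support, and Theorem \ref{th:main} concludes.
\end{proof}

\begin{remark}
Both families contain polynomial multiples of the Gaussian, for instance $(x_1\pm ix_2)e^{-|x|^2/2}$. The uniqueness theorem for such functions in \cite[Theorem 5.5]{Ja}, whose proof is given there for $d=1$, must therefore be restricted to that dimension.
\end{remark}

\section{Conclusion}

For planar fields of finite energy, Problem \ref{pb} with the full set of angles now has a complete answer. The intensity throughout space determines the field up to a constant phase, except for the reversal of a pure vortex and the conjugation of a Gaussian mode.

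Two cases are not covered. The first is that of fields of infinite energy, such as those cut off by a hard edge. Regularity was used at two points: Lemma \ref{lem:cont} and the proof of Proposition \ref{prop:real}. The second is $d\ge3$. Theorem \ref{th:rat} holds there, but tensor products and spherical harmonics produce further families of partners, and we have not classified them.

\end{document}
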